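\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\renewcommand\P{\mathbf P}
\newcommand\E{\mathbf E}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\ep{\epsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of local universality]{A short proof of local
universality for random polynomials with coefficients of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local universality theorems of Do, Nguyen and Vu
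for the roots of random polynomials and power series with independent
coefficients of polynomial growth. One coupling argument treats real and
complex roots together. Its analytic input consists of the classical theorems
of Cauchy, Rouch\'e and Koebe. The test functions need only be Lipschitz, and
the real theorem holds for arbitrary bounded means. As an application we
recover the sharp estimate for the expected number of real roots.
\end{abstract}

\maketitle
\tableofcontents

\section{A motivation: Counting real roots}

How many roots of a typical polynomial are real? The standard model for this
question is
\[
P(z)=\sum_{j=0}^n c_j\xi_jz^j,
\]
with deterministic $c_j$ and independent random $\xi_j$. We write $N_P(S)$ for
the number of roots of $P$ in $S$, counted with multiplicity.

The early work concerns the case $c_j=1$. Bloch and P\'olya \cite{BP}, and then
Littlewood and Offord \cite{LO}, found that very few roots are real. Kac
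\cite{Kac} computed $\E N_P(\R)\sim\frac2\pi\log n$ for Gaussian coefficients.
The same asymptotics was reached for random signs by Erd\H os and Offord
\cite{EO}, and for general centered laws by Ibragimov and Maslova \cite{IM}.

Tao and Vu \cite{TV} explained this agreement by \emph{local universality}: on
the scale of their spacing, the roots feel only the first two moments of the
$\xi_j$. Do, Nguyen and Vu \cite{DNV} established local universality whenever
$|c_j|$ is of order $j^\rho$ with $\rho>-1/2$. Their principal application is
the following estimate, which we state in a slightly sharper form.

\begin{theorem}\label{t.count}
Let the $\xi_j$ be independent and real, with variance $1$, uniformly bounded
$(2+\ep)$-moments, and mean $0$ for $j\ge N_0$. Let
$h(j)=Aj^d(1+O(j^{-\beta}))$, where $A,\beta>0$ and $d>-1$. Suppose that the
$c_j$ are real, that $A_1h(j)\le c_j^2\le A_2h(j)$ for $N_0\le j\le n$ with
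$0<A_1\le A_2$, and that $c_j^2=O(A_2)$ for $j<N_0$. Then
\[
\sqrt{\frac{A_1}{A_2}}\,\frac{1+\sqrt{d+1}}{\pi}\log n-O(1)\le\E N_P(\R)\le
\sqrt{\frac{A_2}{A_1}}\,\frac{1+\sqrt{d+1}}{\pi}\log n+O(1).
\]
\end{theorem}

By Stirling's formula, the generalized polynomials of \cite[Theorem 1.4]{DNV}
are admissible choices of $h$.

\subsection{Earlier proofs, and what is done here}
Our subject is the main result of \cite{DNV}, the local universality theorem
itself. Its original proof writes linear statistics of the roots as integrals
of $\log|P|$. The singularity of the logarithm is controlled by sampling,
Harnack's inequality, Littlewood--Offord inequalities, and the
log-integrability theorem of Nazarov, Nishry and Sodin \cite{NNS}. Real roots
then need a second argument, a repulsion estimate, which is proved by cases
according to the means of the $\xi_j$.

The simplest earlier route that we know is the framework of Nguyen and Vu
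\cite{NV}. It dispenses with sampling, and obtains anti-concentration from
results of Tur\'an and Hal\'asz. It still needs an integrability estimate for
$\log|P|$, a comparison theorem for logarithms, and a separate repulsion lemma
with a smallness hypothesis on the means. The real universality theorem of Do
\cite{Do} (see also \cite{DNO}) allows more general means, provided that
locally $\E P$ either dominates the fluctuations or is dominated by them.

The proof below uses none of these ingredients, and quotes nothing from these
papers. We match the roots of $P$ one by one with those of a Gaussian
polynomial. Real roots are matched with real roots, so the real theorem needs
no second argument, and no case distinction on the means arises.

\subsection{Outline of the paper}
Section \ref{s.results} states the universality theorems. Section
\ref{s.sketch} explains the ideas and where they come from. The proof is in
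Section \ref{s.proof}, apart from a standard Lindeberg argument placed in the
appendix. Section \ref{s.count} deduces Theorem \ref{t.count}.

\section{Correlation functions and universality}\label{s.results}

List the roots $\zeta_1,\zeta_2,\dots$ of a random analytic function $F$ with
multiplicity; the zero function is given the empty list. The $k$-point
correlation function of $F$ is the measure $\nu_F^{(k)}$ on $\C^k$ given by
\[
\int H\,d\nu_F^{(k)}=\E\sum_{i_1,\dots,i_k\text{ distinct}}
H(\zeta_{i_1},\dots,\zeta_{i_k}).
\]
When $F$ has real coefficients, the mixed correlation function
$\nu_F^{(k,l)}$ is defined on $\R^k\times\C_+^l$ in the same way. The first
$k$ roots are now required to be real, and the last $l$ to lie in the open
upper half-plane $\C_+$. One extends $\nu_F^{(k,l)}$ to
$\R^k\times(\C\setminus\R)^l$ by making it invariant under conjugation of each
complex variable.

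\subsection{Coefficients with polynomial growth}
We allow $n=\infty$, in which case $P$ is a power series in the unit disk and
$1/n=0$. The hypothesis is that of \cite{DNV}.

\medskip
\noindent\textbf{Condition 1.} There are constants $\tau_1,\tau_2>0$,
$N_0\ge1$, $0<\ep\le1$ and $\rho>-1/2$ such that:
\begin{enumerate}
\item the $\xi_j$ are independent complex random variables with
$\E|\xi_j-\E\xi_j|^2=1$ and $\E|\xi_j|^{2+\ep}\le\tau_2$;
\item $\tau_1j^\rho\le|c_j|\le\tau_2j^\rho$ for $j\ge N_0$, and
$|c_j|\le\tau_2$ for $j<N_0$.
\end{enumerate}
\medskip

Throughout, $P=\sum c_j\xi_jz^j$ and $\tilde P=\sum c_j\tilde\xi_jz^j$ both
satisfy Condition 1, and for $j\ge N_0$ the vectors $(\Re\xi_j,\Im\xi_j)$ and
$(\Re\tilde\xi_j,\Im\tilde\xi_j)$ have the same mean and covariance matrix.
For finite $n$, the roots outside the unit disk are studied through
$Q(z)=c_n^{-1}z^nP(1/z)$ and its analogue $\tilde Q$. Put
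\[
\alpha=\min\{\tfrac12,\rho+\tfrac12\},\qquad
I(\delta)=\begin{cases}[1-2\delta,1-\delta]&\text{if }\delta\ge\frac1{10n},\\
[1-\frac1n,1+\frac1n]&\text{if }\delta<\frac1{10n}.\end{cases}
\]

\begin{definition}
A \emph{test function of scale $\delta$ at $(z_1,\dots,z_k)$} is a function
$H$ with $|H|\le1$ and Lipschitz constant at most $1/\delta$, such that
$H(\zeta_1,\dots,\zeta_k)=0$ unless $|\zeta_a-z_a|\le\delta/100$ for all $a$.
\end{definition}

\subsection{Complex and real local universality}

\begin{theorem}\label{t.complex}
Let $k\ge1$ and $0<c<\alpha\ep/10$. There are $C,\delta_0>0$, depending only
on $k$, $c$ and the constants in Condition 1, with the following property. If
$\delta>0$, $\frac1{20n}\le\delta\le\delta_0$ and
$|z_1|,\dots,|z_k|\in I(\delta)$, then every test function $H:\C^k\to\C$ of
scale $\delta$ at $(z_1,\dots,z_k)$ satisfies
\[
\Big|\int H\,d\nu_P^{(k)}-\int H\,d\nu_{\tilde P}^{(k)}\Big|\le C\delta^c.
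\]
For finite $n$, the same holds for $Q$ and $\tilde Q$.
\end{theorem}

\begin{theorem}\label{t.real}
Suppose in addition that all $c_j,\xi_j,\tilde\xi_j$ are real. Let $k,l\ge0$
with $k+l\ge1$, and let $0<c<\alpha\ep/10$. There are $C,\delta_0>0$,
depending only on $k,l,c$ and the constants in Condition 1, with the following
property. If $\delta>0$, $\frac1{20n}\le\delta\le\delta_0$, and
$x_1,\dots,x_k\in\R$ and $z_1,\dots,z_l\in\C$ have moduli in $I(\delta)$, then
every test function $H:\R^k\times\C^l\to\C$ of scale $\delta$ at
$(x_1,\dots,x_k,z_1,\dots,z_l)$ satisfies
\[
\Big|\int H\,d\nu_P^{(k,l)}-\int H\,d\nu_{\tilde P}^{(k,l)}\Big|\le C\delta^c.
\]
For finite $n$, the same holds for $Q$ and $\tilde Q$.
\end{theorem}

\begin{remark}
These statements contain Theorems 2.3 and 2.4 of \cite{DNV} and, for
$n=\infty$, their counterparts for series. Indeed, if $G$ is one of the smooth
functions used there, then $10^{-3}G\big((\zeta-z)/(10^{-3}\delta)\big)$ is a
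test function of scale $\delta$ at $z$. The real theorem of \cite{DNV} also
assumes that, for $j\ge N_0$, either the means vanish, or they are constant
and $c_j$ is a polynomial in $j$. We do not need this assumption.
\end{remark}

\begin{corollary}\label{c.mean}
In the setting of Theorem \ref{t.real} with $n$ finite,
$\E N_P(\R)=\E N_{\tilde P}(\R)+O(1)$.
\end{corollary}

\section{Sketch of the proof and the origin of its ideas}\label{s.sketch}

Take $\tilde P$ Gaussian and look at a disk of radius comparable to $\delta$.
There are three steps.

\emph{The disk contains few roots.} Many roots would make $P$ tiny on the
disk. A polynomial with at most $2K$ terms cannot be tiny there unless its
coefficients are. So two coefficient sequences that both make $P$ tiny cannot
differ by a sparse vector with entries of order one. This is the defining
property of an error-correcting code, and the sphere-packing argument of
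Hamming \cite{Ham} bounds the probability by $O(\delta^K)$. The fact about
sparse polynomials is a crude form of Tur\'an's lemma, which was applied to
random polynomials in \cite{So,NV}. The resulting moment bound is of the kind
proved in \cite[Theorem 6.1]{Do} by other means.

\emph{The two functions can be made close on the disk.} Only
$O(\log\frac1\delta)$ Taylor coefficients matter, and these can be coupled.
This is Yurinskii's coupling \cite{Yu}. As in \cite[Chapter 10]{Po}, we prove
it by Gaussian smoothing and Lindeberg's method.

\emph{Close functions have close roots.} By Koebe's theorem, the roots of a
polynomial are stable as soon as its critical values stay away from $0$. No
upper bound on the polynomial is needed, and this is why large means do no
harm. After division by a suitable nonvanishing function, $\tilde P$ is a
Gaussian constant plus an independent function. The constant moves the
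critical values without moving the critical points, so it is unlikely to bring
one of them near $0$. The idea of applying Koebe's theorem to inverse
branches, and of controlling critical values through the constant term, comes
from Smale's study of Newton's method \cite{Sm}.

Passing from closeness of functions to closeness of roots is a familiar plan.
It gives qualitative limit theorems through Hurwitz's theorem \cite{LMS,IKM},
and rates for trigonometric polynomials were obtained in \cite{CP}. Gaussian
couplings were used for Kac polynomials in \cite{DPSZ}, and Rouch\'e's theorem
appears in the repulsion lemmas of \cite{DNV,NV}. The contribution here lies
in the first and third steps, which let this plan deliver the full theorem
with a power saving.

\section{Proof of local universality}\label{s.proof}

In this section $C$ denotes constants depending only on the fixed parameters,
and $\delta$ is small in terms of those parameters. Since $n\ge1/(20\delta)$,
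the degree is large.

\subsection{Normalization}
Gaussian variables with the same means and covariances as the $\xi_j$ satisfy
Condition 1 with a larger $\tau_2$. By the triangle inequality, we may
therefore assume that the $\tilde\xi_j$ are Gaussian.

To treat $P$ and $Q$ at once, let $F$ be either $\delta^{\rho+1/2}P$ or
$\delta^{1/2}Q$, and define $\tilde F$ likewise. In the second case reverse
the numbering of the random variables. Then
\[
F(z)=\sum_{j=0}^nb_j\xi_jz^j,\qquad
b_j=\delta^{\rho+1/2}c_j\quad\text{or}\quad b_j=\delta^{1/2}c_{n-j}/c_n,
\]
and the moments match outside a set $E$ of at most $N_0$ indices. Put
$L_0=1/(100\delta)<n/2$ and $u_j=|b_j|e^{-j\delta/4}$. All we need to know
about the $b_j$ is that
\begin{equation}\label{e.b}
\sum_ju_j^2\le C,\qquad \max_ju_j\le C\delta^\alpha,\qquad
|b_j|\ge C^{-1}j^{-1/2}\quad\text{for }L_0/2\le j\le n/2.
\end{equation}
For $P$, the first two bounds follow from
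$u_j\le C\delta^{\rho+1/2}(1+j)^\rho e^{-j\delta/4}$, and the third from
$|b_j|\ge\tau_1(j\delta)^{\rho+1/2}j^{-1/2}$. For $Q$, we have
$|b_j|\asymp\delta^{1/2}$ when $j\le n/2$, and
$|b_j|\le C\delta^{1/2}(\frac{n-j+1}n)^\rho$ for all $j$. So the indices
$j>n/2$ contribute at most $Cn\delta e^{-n\delta/4}\le C$ to $\sum u_j^2$.
The bound on $\max u_j$ is clear if $\rho\ge0$, and follows from
$\frac n{n-j+1}\le j+1$ if $\rho<0$.

Call $z_0$ a \emph{center} if $1-21\delta\le|z_0|\le\max I(\delta)$. Near a
center we use the coordinate $w$ given by $z=z_0+\delta w/4$, and write
$M(g,R)$ for the maximum of $|g|$ on $|w|\le R$. For $|w|\le2$, either
$|z|\le1-\delta/2$, or $|z|\le1+2/n$ and $n\delta<1/10$. In both cases
$|z|^j\le Ce^{-j\delta/2}$ for all $j\le n$. Together with the
Cauchy--Schwarz inequality, this gives
\begin{equation}\label{e.size}
|z_0|^j\ge e^{-42j\delta},\qquad M(b_jz^j,2)\le Cu_je^{-j\delta/4},\qquad
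\E M(F,2)\le C\delta^{-1/2}.
\end{equation}

Finally, there is a constant $q>0$ such that
\begin{equation}\label{e.q}
\P(|\xi_j-x|\ge1/2)\ge q\qquad\text{for all $j$ and all }x\in\C.
\end{equation}
Indeed, $Y=|\xi_j-x|$ satisfies $\E Y^2=1+|\E\xi_j-x|^2$ and
$(\E Y^{2+\ep})^{2/(2+\ep)}\le C\E Y^2$. So H\"older's inequality gives
$\frac34\E Y^2\le\E Y^2\mathbf 1_{Y\ge1/2}\le C\,\E Y^2\,
\P(Y\ge1/2)^{\ep/(2+\ep)}$.

\subsection{There are few roots near a center}
Fix a center $z_0$ and an integer constant $K\ge1$.

\begin{lemma}\label{l.sparse}
Let $L\ge L_0$, and let $g(z)=\sum_{j\in S}a_jz^j$, where
$S\subset[0,L]$ has at most $2K$ elements. Then
$|a_iz_0^i|\le CL^{2K}M(g,1/2)$ for every $i\in S$.
\end{lemma}

\begin{proof}
Apply to $g$, one after another, the operators $z\frac d{dz}-j$ with
$j\in S\setminus\{i\}$. The result is $a_iz^i$ times a nonzero integer. Start
on the disk $|z-z_0|\le\delta/8$, and shrink the radius by $\delta/(16K)$ at
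each step. By Cauchy's estimate, each step multiplies the maximum modulus by
at most $32K/\delta+L\le CL$.
\end{proof}

\begin{lemma}\label{l.small}
Let $L_0\le L\le n/2$ and $\eta=L^{-2K-1}e^{-42\delta L}$. Then
$\P(M(F,1/2)\le\eta)\le CL^{-K}$.
\end{lemma}

\begin{proof}
Let $(\xi_j')$ be an independent copy of $(\xi_j)$, and let $J$ be the set of
integers in $(L/2,L]$. For $S\subset J$ with $|S|=K$, obtain $F_S$ from $F$ by
replacing $\xi_j$ with $\xi_j'$ for $j\in S$. Consider the event
\[
\mathcal A_S=\{M(F_S,1/2)\le\eta\}\cap
\{|\xi_j-\xi_j'|\ge1/2\text{ for all }j\in S\}.
\]
The function $F_S$ has the law of $F$ and does not involve $(\xi_j)_{j\in S}$.
Conditioning on all other variables and using \eqref{e.q}, we get
$\P(\mathcal A_S)\ge q^K\,\P(M(F,1/2)\le\eta)$.

These events are pairwise disjoint. If $\mathcal A_S$ and $\mathcal A_T$ both
occurred with $S\ne T$, then
\[
F_S-F_T=\sum_{j\in S\triangle T}\pm b_j(\xi_j'-\xi_j)z^j
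\]
would have at most $2K$ terms, each with a coefficient of modulus at least
$C^{-1}L^{-1/2}$. By Lemma \ref{l.sparse} and \eqref{e.size},
$M(F_S-F_T,1/2)\ge C^{-1}L^{1/2}\eta>2\eta$, a contradiction. Hence
$\binom{|J|}Kq^K\,\P(M(F,1/2)\le\eta)\le1$.
\end{proof}

\begin{proposition}\label{p.moments}
Let $N$ be the number of roots of $F$ in $|w|\le1/2$. For every fixed integer
$s\ge1$, we have $\E N^s\le C\log^s(1/\delta)$. The same holds for $\tilde F$.
\end{proposition}

\begin{proof}
Divide $F$ by the $N$ factors $w-w_i$ belonging to these roots. Each has
modulus at most $1$ on $|w|\le1/2$ and at least $3/2$ on $|w|=2$. So the
maximum principle gives
\[
M(F,1/2)\le(2/3)^NM(F,2).
\]
Take $K=s+1$ and $L_0\le L\le n/2$. By \eqref{e.size} and Markov's inequality,
$\P(M(F,2)>L^{K+1})\le CL^{-K}$. Together with Lemma \ref{l.small}, this gives
\[
\P\big(N>C(\delta L+\log L)\big)\le CL^{-s-1}.
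\]
Apply this to all $L=2^iL_0\le n/2$. If $n$ is finite, then $N\le n\le4L$ for
the last such $L$. Therefore
$\E N^s\le C\log^sL_0+C\sum_{i\ge0}(2^iL_0)^s(2^iL_0)^{-s-1}$, which proves the
claim.
\end{proof}

\subsection{Stability of roots}
We use Koebe's one-quarter theorem \cite[Theorem 14.14]{Ru}: if $g$ is
analytic and injective on the open disk of radius $R$ about $t$, then its
image contains the open disk of radius $R|g'(t)|/4$ about $g(t)$.

\begin{lemma}\label{l.stable}
Let $p$ be a polynomial such that $|p|\ge r$ at the origin and at every zero
of $p'$, and let $0<\eta\le r/100$. There is a finite family of disjoint
subsets of $\{|w|<1/2\}$, called \emph{cells}, each of diameter at most
$8\eta/r$, with the following properties. Let $f$ be analytic with
$|f-p|<\eta$ on $|w|<1$.
\begin{enumerate}
\item Each cell contains exactly one root of $f$, counted with multiplicity,
and every root of $f$ with $|w|\le1/4$ lies in a cell.
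\item If $p$ and $f$ are real on the real axis, then the cell alone determines
whether its root lies on, above or below that axis.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p$ is constant, then $f$ has no roots and we take no cells. Otherwise,
since the disk $|t|<r$ contains no critical value, its preimage under $p$ is
the disjoint union of the images of finitely many injective analytic branches
$g$ of $p^{-1}$. No branch takes the value $0$, because $|p(0)|\ge r$. So
Koebe's theorem with $R=r/2$ gives
\[
|g'(t)|\le8|g(t)|/r\qquad\text{for }|t|\le r/2.
\]
In particular, $\log|g|$ oscillates by at most $16\eta/r<\log2$ on
$|t|\le\eta$.

The sets $g(\{|t|<\eta\})$ are the components of $\{|p|<\eta\}$. Let the cells
be those that meet $\{|w|\le1/4\}$. For the corresponding branches,
$|g|<1/2$ and hence $|g'|\le4/r$ on $|t|\le\eta$. This gives the location and
the diameter of the cells. Since $|f(g(t))-t|<\eta$ on $|t|=\eta$, Rouch\'e's
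theorem shows that each cell contains exactly one root of $f$. Every root of
$f$ in the unit disk satisfies $|p|<\eta$, and (1) follows.

In case (2), conjugation permutes the cells. A cell that meets $\R$ equals its
conjugate, so its only root is real. Any other cell is connected and misses
$\R$, so it lies in one half-plane.
\end{proof}

To verify the hypothesis of this lemma, we extract a Gaussian constant term
from $\tilde F$.

\begin{lemma}\label{l.constant}
For each center $z_0$ there are a standard real Gaussian variable $\gamma$ and
a deterministic polynomial $\phi$, with $|\phi|\ge1/C$ on $|w|\le2$, such that
$\tilde F/\phi-\gamma$ is independent of $\gamma$. In the setting of Theorem
\ref{t.real}, $\phi(z)$ has real coefficients.
\end{lemma}

\begin{proof}
Project $\tilde\xi_j$ on a principal axis of its covariance matrix with the
largest eigenvalue. This writes $\tilde\xi_j$ as $\theta_j\gamma_j$ plus a
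variable independent of $\gamma_j$, where $\gamma_j$ is a standard real
Gaussian and $|\theta_j|^2\ge1/2$. In the real case take $\theta_j=1$.

Let $J$ be the set of integers in $(L_0/2,L_0]$, and put
$v_j=\theta_jb_jz_0^j$. By \eqref{e.b} and \eqref{e.size},
$|v_j|\ge\delta^{1/2}/C$ for $j\in J$. Aligning either the real or the
imaginary parts, choose signs $e_j=\pm1$ with
$|\sum_Je_jv_j|\ge\frac12\sum_J|v_j|$. Put
\[
\gamma=|J|^{-1/2}\sum_{j\in J}e_j\gamma_j,\qquad
\phi(z)=|J|^{-1/2}\sum_{j\in J}e_j\theta_jb_jz^j.
\]
The Gaussian variables $\gamma_j-|J|^{-1/2}e_j\gamma$, $j\in J$, are
uncorrelated with $\gamma$. Hence $\tilde F-\gamma\phi$ is independent of
$\gamma$. For $|w|\le2$ and $j\in J$ we have $|z/z_0-1|\le\delta$, so
$|(z/z_0)^j-1|\le e^{1/100}-1<1/4$. Thus
$|\phi(z)|\ge\frac14|J|^{-1/2}\sum_J|v_j|\ge1/C$.
\end{proof}

\subsection{Matching the roots}
The next lemma is proved in the appendix. We write $|\cdot|$ for the Euclidean
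norm and $\|\cdot\|_1$ for the $\ell^1$ norm.

\begin{lemma}\label{l.couple}
Let $V_j\in\C^D$ be deterministic with $\sum|V_j|<\infty$, and let
$\sigma,t>0$. The sequences $(\xi_j)$ and $(\tilde\xi_j)$ can be defined on one
probability space so that
\[
\P\Big(\Big\|\sum_j\xi_jV_j-\sum_j\tilde\xi_jV_j\Big\|_1>t\Big)\le
C\Big(\sum_j\frac{|V_j|^{2+\ep}}{\sigma^{2+\ep}}
+\sum_{j\in E}\frac{|V_j|}\sigma+\frac{D\sigma}t\Big),
\]
where $C$ depends only on $\tau_2$ and $\ep$.
\end{lemma}

\begin{proposition}\label{p.match}
Let $z_1,\dots,z_k$ be centers, and put $\lambda=\delta^{\alpha\ep/10}$. There
is a coupling of $F$ and $\tilde F$ under which the following holds with
probability at least $1-C\lambda\log(1/\delta)$.

For each $a$, some roots of $F$ in $|z-z_a|\le\delta/8$ are paired bijectively
with some roots of $\tilde F$ in that disk. All roots of either function in
$|z-z_a|\le\delta/16$ are simple and paired, and partners are within
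$6\lambda\delta$ of each other. In the setting of Theorem \ref{t.real}, if
$z_a$ is real, then partners are both real or lie in the same open half-plane.
\end{proposition}

\begin{proof}
Take $\phi_a,\gamma_a$ from Lemma \ref{l.constant} for the center $z_a$.
Regard $f_a=F/\phi_a$ and $\tilde f_a=\tilde F/\phi_a$ as functions of the
coordinate $w$ at $z_a$. Let $p_a$ and $\tilde p_a$ consist of the first
$m=\lceil2\log_2(1/\delta)\rceil$ terms of their Taylor series. By Cauchy's
estimate and \eqref{e.size},
\[
\E M(f_a-p_a,1)\le2^{1-m}\,\E M(f_a,2)\le C\delta\le C\lambda^3,
\]
and similarly for $\tilde f_a-\tilde p_a$. So, with probability
$1-O(\lambda)$, all these remainders are at most $\lambda^2$ on $|w|\le1$.

The list of all coefficients of $p_1,\dots,p_k$ has the form
$\sum_j\xi_jV_j$ with $V_j\in\C^{km}$, and Cauchy's estimate gives
$|V_j|\le Cu_je^{-j\delta/4}$. By \eqref{e.b},
\[
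\sum_j|V_j|^{2+\ep}+\sum_{j\in E}|V_j|\le C\delta^{\alpha\ep}=C\lambda^{10}.
\]
Apply Lemma \ref{l.couple} with $\sigma=\lambda^3$ and $t=\lambda^2$. With
probability $1-O(m\lambda)$, we get $M(p_a-\tilde p_a,1)\le\lambda^2$ for all
$a$.

Next, $\tilde p_a-\gamma_a$ is independent of $\gamma_a$. Condition on it. The
values of $\tilde p_a$ at the origin and at the zeros of $\tilde p_a'$ are then
at most $m$ numbers of the form $\gamma_a+v$ with $v$ fixed. Each has modulus
less than $\lambda$ with probability at most $\lambda$.

Thus, with probability $1-O(m\lambda)$, Lemma \ref{l.stable} applies for every
$a$ with $p=\tilde p_a$, $r=\lambda$ and $\eta=3\lambda^2$, both to $f=f_a$ and
to $f=\tilde f_a$. Pair the two roots in each cell. A cell has diameter at
most $24\lambda$ in the coordinate $w$, that is, $6\lambda\delta$ in the
coordinate $z$. If the coefficients and $z_a$ are real, then $f_a$,
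$\tilde f_a$ and $\tilde p_a$ are real for real $w$, and part (2) of the lemma
gives the last assertion.
\end{proof}

\subsection{End of the proof of Theorems \ref{t.complex} and \ref{t.real}}
As in \cite{TV,DNV}, we first remove the requirement that indices be distinct.
By inclusion--exclusion, a sum over distinct indices is a fixed linear
combination of unrestricted sums in which some variables of $H$ have been
identified. Up to a constant factor, identifying variables turns a test
function into a test function. In Theorem \ref{t.real} we do this separately
for the real and the nonreal variables, after splitting the integral into
$2^l$ integrals over $\R^k\times\C_+^l$ by conjugation.

After renaming the number of variables and the base points, it remains to
compare the expectations of $\Sigma(F)$ and $\Sigma(\tilde F)$, where
\[
\Sigma(F)=\sum_{\zeta_{i_1}\in\Lambda_1}\cdots\sum_{\zeta_{i_k}\in\Lambda_k}
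H(\zeta_{i_1},\dots,\zeta_{i_k}).
\]
Here $H$ is a test function of scale $\delta$ at $(z_1,\dots,z_k)$, with
$1-20\delta\le|z_a|\le\max I(\delta)$. Each $\Lambda_a$ is $\C$ in the complex
case, and is $\R$ or $\C_+$ in the real case.

Whenever $|\Im z_a|\le\delta/50$, replace $z_a$ by $\Re z_a$. The resulting
points are centers, and on the support of $H$ the $a$th variable stays within
$\delta/16$ of $z_a$. If $z_a$ is not real, that variable also stays at
distance at least $\delta/100$ from $\R$.

Use the coupling of Proposition \ref{p.match}, and let $\mathcal T$ be the
event described there. Let $N_a$ and $\tilde N_a$ count the roots of $F$ and
$\tilde F$ in $|z-z_a|\le\delta/8$, and put
$W=\prod_aN_a+\prod_a\tilde N_a$. On $\mathcal T$, consider a tuple of roots of
either function at which $H\ne0$. Its $a$th entry has a partner within
$6\lambda\delta$, and the partner lies in $\Lambda_a$ exactly when the entry
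does. For real $z_a$ this is part of the proposition, and for nonreal $z_a$ it
holds because $6\lambda<1/100$. The Lipschitz bound on $H$ now gives
$|\Sigma(F)-\Sigma(\tilde F)|\le C\lambda W$ on $\mathcal T$. Off
$\mathcal T$, the difference is at most $W$. By H\"older's inequality and
Proposition \ref{p.moments}, for each fixed integer $s\ge2$,
\[
\E|\Sigma(F)-\Sigma(\tilde F)|\le
C\lambda\,\E W+\P(\mathcal T^c)^{1-1/s}(\E W^s)^{1/s}
\le C\lambda^{1-1/s}\log^{k+1}(1/\delta).
\]
Since $c<\alpha\ep/10$, this is at most $C\delta^c$ when $s$ is large enough.
Both theorems are proved. \qed

\section{Proof of Corollary \ref{c.mean} and Theorem \ref{t.count}}
\label{s.count}

This section contains the application and is not needed for the universality
theorems. We may assume that $n$ is finite and large. The first lemma is a
variant of an argument of Ibragimov and Maslova \cite{IM}.

\begin{lemma}\label{l.inner}
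For fixed $0<R<1$, the expected number of roots of $P$, and of $Q$, in
$|z|\le R$ is $O(1)$.
\end{lemma}

\begin{proof}
Write either polynomial as $F=\sum a_j\xi_jz^j$. Then
$|a_j|\le C(1+j)^{|\rho|}$ for all $j$, and $|a_j|\ge C^{-1}j^{-1/2}$ for
$N_0\le j\le n/2$. Let $R'=(1+R)/2$, and let $N$ count the roots in
$|z|\le R$. Dividing by their Blaschke factors for the disk $|z|<R'$, we find
$\theta=\theta(R)<1$ such that, for every $j$,
\[
|a_j\xi_j|R^j\le\max_{|z|=R}|F|\le\theta^N\max_{|z|=R'}|F|.
\]
The last maximum has bounded mean, so it exceeds $e^L$ with probability
$O(e^{-L})$. For $N_0\le L\le n/2$, \eqref{e.q} shows that some $j\in[N_0,L]$
has $|\xi_j|\ge1/2$, except with probability at most $(1-q)^{L-N_0}$. Hence
$\P(N>CL)\le Ce^{-L/C}$ for these $L$. Since $N\le n$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.mean}]
Put $\Delta(x)=\big||x|-1\big|+1/n$. Take a Whitney partition of unity
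$(\chi_i)$ on $\R$ with the following properties: $\chi_i$ is supported within
$10^{-4}\Delta(x_i)$ of a point $x_i$, its Lipschitz constant is
$O(1/\Delta(x_i))$, and each dyadic range contains $\Delta(x_i)$ for only
$O(1)$ indices $i$. Apply Theorem \ref{t.real} with $(k,l)=(1,0)$ to a constant
multiple of
\begin{itemize}
\item $\chi_i$, for $P$ with $\delta=1-|x_i|$, if $1-\delta_0\le|x_i|<1-1/n$;
\item $\chi_i$, for $P$ with $\delta=1/(20n)$, if $\big||x_i|-1\big|\le1/n$;
\item $\chi_i(1/x)$, for $Q$ with $\delta=1-1/|x_i|$, if
$1+1/n<|x_i|\le1+\delta_0$.
\end{itemize}
In each case $\delta\asymp\Delta(x_i)$, so the errors $O(\delta^c)$ sum to
$O(1)$. The remaining $\chi_i$ are supported in
$\big||x|-1\big|\ge\delta_0/2$, and contribute $O(1)$ by Lemma \ref{l.inner}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.count}]
After scaling so that $A_2=1$ and enlarging $N_0$, Condition 1 holds with
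$\rho=d/2$. By Corollary \ref{c.mean}, we may take all $\xi_j$ to be standard
Gaussian. The formula of Edelman and Kostlan \cite[Theorem 3.1]{EK} gives the
density of real roots at $t$ as $\frac1\pi\big(\partial_x\partial_y\log
\sum_jc_j^2x^jy^j\big)^{1/2}$ evaluated at $x=y=t$. With $t=\pm e^{-s}$, it
reads
\[
\E N_P(\R)=\frac2\pi\int_{-\infty}^\infty\sqrt{V(s)}\,ds,\qquad
V(s)=\min_{y\in\R}\frac{\sum_j(j-y)^2c_j^2e^{-2sj}}{\sum_jc_j^2e^{-2sj}}.
\]
Multiplying each $c_j^2$ by a factor in $[A_1,1]$ changes $V$ by a factor in
$[A_1,1/A_1]$. So it suffices to treat the case $c_j^2=h(j)$ for $j\ge N_0$.
We may also assume that $\beta<\min\{1,d+1\}$.

Let $B$ be a large constant. The range $|s|\ge1/B$ contributes $O(1)$ by Lemma
\ref{l.inner}. So does the range $|s|\le B/n$, because $V\le n^2$. For
$B/n\le s\le1/B$ and $a=0,1,2$, comparison with an integral gives
\begin{equation}\label{e.gamma}
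\sum_{j=0}^nj^ac_j^2e^{-2sj}=\frac{A\,\Gamma(d+a+1)}{(2s)^{d+a+1}}
\Big(1+O\Big(s^\beta+\frac1{ns}\Big)\Big).
\end{equation}
Since $V(s)$ is the variance of $j$ under the weights $c_j^2e^{-2sj}$, we
obtain
\[
\sqrt{V(s)}=\frac{\sqrt{d+1}}{2s}+O\Big(s^{\beta-1}+\frac1{ns^2}\Big).
\]
The integral over this range is $\frac12\sqrt{d+1}\log n+O(1)$.

Changing the sign of $s$ amounts to using the weights $c_{n-j}^2/c_n^2$. These
equal $1+O(j/n+n^{-\beta})$ for $j\le n/2$, and their sum over $j>n/2$ is
$O(n)$. They therefore satisfy \eqref{e.gamma} with $A=1$ and $d=0$, and
negative $s$ contribute $\frac12\log n+O(1)$.
\end{proof}

\section{Appendix: Proof of Lemma \ref{l.couple}}

Put $X=\sum\xi_jV_j$ and $\tilde X=\sum\tilde\xi_jV_j$, and let $Z$ be an
independent standard Gaussian vector in $\C^D=\R^{2D}$. For a Borel set
$\mathcal B$, put $\Phi(x)=\P(x+\sigma Z\in\mathcal B)$. For $i\le3$, the
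$i$th derivative of $\Phi$ along a unit vector is $O(\sigma^{-i})$. The
constant is absolute: the derivatives fall on the Gaussian density, and by
rotation invariance the estimate is one-dimensional. Hence $\Phi(x+v)$ differs
from its second-order Taylor polynomial at $x$ by
\[
O\big(\min\{|v/\sigma|^2,|v/\sigma|^3\}\big)=O\big(|v/\sigma|^{2+\ep}\big).
\]

Replace $\xi_j$ by $\tilde\xi_j$, one index at a time. For $j\notin E$, the
Taylor polynomials at the sum of the other terms have equal expectations, so
$\E\Phi$ changes by $O((|V_j|/\sigma)^{2+\ep})$. For $j\in E$, the bound on the
first derivative shows that it changes by $O(|V_j|/\sigma)$. If there are
infinitely many terms, the sums converge absolutely almost surely, and we pass
to the limit by bounded convergence. As $\mathcal B$ was arbitrary, the total
variation distance between $X+\sigma Z$ and $\tilde X+\sigma Z$ is at most a
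constant times
\[
\Theta=\sum_j(|V_j|/\sigma)^{2+\ep}+\sum_{j\in E}|V_j|/\sigma.
\]

Take a maximal coupling $(U,\tilde U)$ of these two laws, so that
$\P(U\ne\tilde U)\le C\Theta$. Draw $((\xi_j),Z)$ from its conditional law
given $X+\sigma Z=U$. Likewise draw $((\tilde\xi_j),\tilde Z)$ from its
conditional law given $\tilde X+\sigma\tilde Z=\tilde U$. Both sequences have
the correct laws. On the event $U=\tilde U$,
\[
\|X-\tilde X\|_1\le\sigma(\|Z\|_1+\|\tilde Z\|_1),
\]
and the right side has mean at most $4D\sigma$. Markov's inequality completes
the proof. \qed

\end{document}
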